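# The Kobayashi–Hitchin correspondence for tame harmonic bundles via a damped Higgs field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mochizuki's theorem that a regular filtered Higgs bundle has an adapted pluri-harmonic metric exactly when it is $\mu_L$-polystable with trivial characteristic numbers. The metric is the limit of a single family of solutions of an equation in which the Higgs term is damped near the divisor. The parabolic structure and the Kähler metric stay fixed, and all dimensions are treated at once.

## 1. Introduction

### 1.1. Background

Donaldson [Do] and Uhlenbeck–Yau [UY] related the stability of a holomorphic bundle to the existence of a Hermitian–Einstein metric. Hitchin and Simpson [S1] did the same for Higgs bundles. For Higgs fields with logarithmic poles, the correspondence is due to Simpson [S2] on curves, to Biquard [Bi] for a smooth divisor, and to Mochizuki [M1] in general.

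The obstacle in the general case is the nilpotent part of the residues. Simpson's existence theorem needs an initial metric of controlled curvature, which is hard to find when that part is non-zero. Mochizuki removes it by perturbing the parabolic structure on a surface. He solves the equation for each perturbation, and takes a limit by Uhlenbeck compactness. He identifies the limit by studying families of harmonic bundles on curves, and reaches higher dimensions through a Mehta–Ramanathan theorem.

The generalizations [M2, M4] also rest on perturbation. Jiang and Li [JL] recently treated sheaves on compact Kähler manifolds. They avoid restriction theorems, but need the perturbation, a resolution by means of root stacks, and a varying Kähler class.

### 1.2. Main purpose

Let $X$ be a smooth irreducible complex projective variety of dimension $n$, with an ample line bundle $L$ and a simple normal crossing divisor $D=\bigcup_{i\in S}D_i$. We put $U=X-D$. Our purpose is a simpler proof of the following theorem. The terms are recalled in Section 2.

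**Theorem 1.1** (Mochizuki [M1, Theorem 1.4]). *Let $(\boldsymbol E_*,\theta)$ be a regular filtered Higgs bundle on $(X,D)$, and let $E$ be its restriction to $U$. The following conditions are equivalent.*

- *$(\boldsymbol E_*,\theta)$ is $\mu_L$-polystable with trivial characteristic numbers.*
- *$(E,\theta)$ has a pluri-harmonic metric adapted to $\boldsymbol E_*$.*

*If $h_1$ and $h_2$ are two such metrics, there is a decomposition $(E,\theta)=\bigoplus(E_a,\theta_a)$, orthogonal for both, such that $h_2$ is a constant multiple of $h_1$ on each $E_a$.*

**Remark 1.2.** Dimension, weights and residues are arbitrary. We do not discuss the supplements in [M1] on sheaves that are not locally free, or the applications to fundamental groups.

### 1.3. Strategy for the proof

We fix a Kähler metric $\omega$ of Poincaré type on $U$, and a metric $k$ of $E$ that records the parabolic weights and ignores $\theta$. Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$. For $0\le t\le1$, put
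$$x_i=-\log|\sigma_i|^2,\qquad \chi_t=\Bigl(1+t\sum_i x_i^2\Bigr)^{-1}.$$
We study the following equation for $h=ke^u$:
$$\sqrt{-1}\,\Lambda\bigl(R(h)+\chi_t[\theta,\theta_h^\dagger]\bigr)+tu=0.\tag{$*_t$}$$

The argument has four steps.

1. For $t>0$, the field $\sqrt{\chi_t}\,\theta$ is bounded for $k$ and $\omega$, whatever the residues are. Hence $(*_t)$ can be solved by the continuity method.
2. Simpson's main estimate holds for the solutions, uniformly in $t$. This is why the same $t$ appears in both places of $(*_t)$.
3. If the bundle is stable, a barrier and the Uhlenbeck–Yau argument give $|u|\le C(1+\sum\log x_i)$. So a limit exists as $t\to0$, and it is adapted.
4. The damping changes the Chern–Weil formula by $O\bigl(\int(1-\chi_t)\,\omega^n\bigr)$. So the limit is pluri-harmonic when the characteristic numbers vanish.

We do not use Simpson's existence theorem, the case of curves, weight filtrations, restriction theorems or Uhlenbeck compactness. The results we quote are listed in Section 2.3.

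Much of the technique is borrowed.

- The term $tu$ comes from [UY]. See [LT] for our way of starting the continuity method, and [ZZZ] for non-compact manifolds.
- A weight in front of the Higgs term is familiar from twisted quiver bundles [AG].
- Section 4 adapts Simpson's main estimate [S2], and Section 6.2 follows [UY] in the form given in [S1, §5]. Barriers are also combined with that argument in [JL].
- The charts of Section 3 are the quasi-coordinates of [CY, Ko]. The results of Sections 3.3 and 3.4 have counterparts for other metrics in [LN, Li, M1].

To my knowledge, the new points are the use of $(*_t)$ and the estimates in steps 2 and 4.

### 1.4. An additional result

The vanishing of $\operatorname{par-ch}_2$ is used only at the very end. Thus we also obtain an adapted Hermitian–Einstein metric, with respect to $\omega$, for every $\mu_L$-stable regular filtered Higgs bundle of degree $0$ (Theorem 6.4).

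### 1.5. Outline

Sections 2 and 3 contain the notation, the reference metric and the Chern–Weil formulas. Section 4 gives the a priori estimate. Section 5 proves polystability, the vanishing of the characteristic numbers, and uniqueness. Section 6 proves existence.

## 2. Preliminaries

### 2.1. Notation

We put $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta=\Lambda dd^c$. Let $R(h)$ be the curvature of the Chern connection $\bar\partial+\partial_h$, and put
$$\Theta(h)=\sqrt{-1}\,R(h),\qquad B(h)=\sqrt{-1}\,[\theta,\theta_h^\dagger].$$
The metric $h$ is *pluri-harmonic* if $\Theta(h)+B(h)=0$ and $\partial_h\theta=0$. From $\theta\wedge\theta=0$ we get $\operatorname{tr}B(h)^2=0$.

If $\omega=\sqrt{-1}\sum\zeta_j\wedge\bar\zeta_j$, we take the $\zeta_j$ to be orthonormal. Then $\Lambda B(h)=\sum[\theta_j,\theta_j^\dagger]$ for $\theta=\sum\theta_j\zeta_j$. Functions are integrated against $\omega^n$. Positive constants $C$ and $c$ may change from line to line. They do not depend on $t$, whereas $C_t$ may.

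### 2.2. Regular filtered Higgs bundles

We use the conventions of [M1]. A filtered bundle $\boldsymbol E_*=({}_{\boldsymbol c}E)_{\boldsymbol c\in\mathbb R^S}$ of rank $r$ has the following local form (see also [M4, §2.3]). On a polydisc where $D=\{z_1\cdots z_l=0\}$, the bundle $\mathcal E={}_{\boldsymbol 0}E$ has a *compatible frame* $v_1,\dots,v_r$, with weights $a_j(v_p)\in\,]-1,0]$, such that
$${}_{\boldsymbol c}E=\bigoplus_p\mathcal O\cdot\prod_{j\le l} z_j^{-\lfloor c_j-a_j(v_p)\rfloor}\,v_p .$$
The $v_p$ with $a_i(v_p)\le a$ span a subbundle ${}^iF_a$ of $\mathcal E|_{D_i}$. The graded pieces are denoted by ${}^i\mathrm{Gr}_a$.

An endomorphism is called *filtered* if it preserves every ${}_{\boldsymbol c}E$. A regular Higgs field is a logarithmic $1$-form $\theta$ with filtered coefficients and $\theta\wedge\theta=0$. A metric $h$ is *adapted* if, for every $\boldsymbol c$, the sheaf ${}_{\boldsymbol c}E$ consists exactly of the holomorphic sections $f$ of $E$ with $|f|_h=O(\prod|\sigma_i|^{-c_i-\epsilon})$ for all $\epsilon>0$.

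A saturated subsheaf $\mathcal V\subset\mathcal E$ inherits filtrations. We put $\operatorname{wt}(\mathcal V,i)=\sum_a a\operatorname{rank}{}^i\mathrm{Gr}_a(\mathcal V)$ and
$$\operatorname{par-deg}_L\mathcal V=\int_X\Bigl(c_1(\mathcal V)-\sum_i\operatorname{wt}(\mathcal V,i)[D_i]\Bigr)c_1(L)^{n-1}.$$
Stability and polystability are defined by the slopes of $\theta$-invariant saturated subsheaves. We also put
$$\begin{aligned}\operatorname{par-ch}_2={}&\operatorname{ch}_2(\mathcal E)-\sum_{i,a}a\,\iota_{i*}c_1({}^i\mathrm{Gr}_a)+\frac12\sum_{i,a}a^2\operatorname{rank}({}^i\mathrm{Gr}_a)[D_i]^2\\&+\frac12\sum_{i\ne j}\sum_{Z,a,b}ab\operatorname{rank}({}^Z\mathrm{Gr}_{(a,b)})[Z].\end{aligned}$$
Here $\iota_i$ is the inclusion of $D_i$, $Z$ runs over the components of $D_i\cap D_j$, and ${}^Z\mathrm{Gr}$ is the bigraded bundle on $Z$. We write $\operatorname{par-ch}_{2,L}$ for the number $\int_X\operatorname{par-ch}_2\cdot c_1(L)^{n-2}$, which is $0$ if $n=1$. A polystable object has *trivial characteristic numbers* if $\operatorname{par-deg}_L$ and $\operatorname{par-ch}_{2,L}$ vanish for each stable summand.

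**Lemma 2.1.** *A direct summand of a filtered bundle is a filtered bundle.*

**Proof.** Let $\pi$ be a filtered idempotent. In a compatible frame around a point $P$, the matrix $\pi(P)$ is block triangular with respect to the weights. Its block diagonal part $\pi_0$ is idempotent, and we may assume that it is diagonal. The endomorphism $g=\pi\pi_0+(1-\pi)(1-\pi_0)$ is filtered, is unipotent at $P$, and satisfies $\pi g=g\pi_0$. Its inverse is filtered by the Cayley–Hamilton theorem. Hence the $gv_p$ form a compatible frame of eigenvectors of $\pi$. ∎

### 2.3. Review of some known results

Besides linear elliptic theory [GT], basic facts on currents [Dem] and resolution of singularities, we use the following five results.

**(A) Interior estimate** ([BS, Proposition 1]; see also [JW]). Let $H$ be a smooth positive hermitian matrix function on a ball with a Kähler metric. Bounds for $H$, $H^{-1}$ and $\Lambda\bar\partial(H^{-1}\partial H)$ give a $C^{1,\alpha}$-bound for $H$ on a smaller ball, for $0<\alpha<1$. The bound depends only on these data and on the geometry of the ball.

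**(B) Weak subbundles** ([UY]; see also [Po]). Let $\pi\in W^{1,2}_{\rm loc}$ be an endomorphism of a hermitian holomorphic bundle, with $\pi=\pi^\dagger=\pi^2$ and $(1-\pi)\bar\partial\pi=0$. Then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf.

**(C) The Skoda–El Mir theorem** ([Dem, Chapter III, §2]). A closed positive current on $U$ with finite mass near $D$ extends by zero to a closed positive current on $X$.

**(D) Logarithmic forms** ([De, §3.2]). A global logarithmic form on a projective manifold with a normal crossing divisor is closed.

**(E) Acceptable bundles** ([M3, Theorems 21.3.1 and 21.3.2]; see also [FFO, Theorems 1.1 and 1.4]). Let $h$ be a metric of a holomorphic bundle on $(\Delta^*)^l\times\Delta^{n-l}$, with flat determinant, whose curvature is bounded for $h$ and the Poincaré metric. Then the growth conditions for $h$ define a filtered bundle. For a compatible frame, the Gram matrix of the sections $\prod_j|z_j|^{a_j(v_p)}v_p$ and its inverse are $O\bigl((-\sum\log|z_j|)^N\bigr)$ near the origin, for some $N$.

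None of these involves a Higgs field or stability. Result (E) is used only in Section 5.

### 2.4. Comparison of two metrics

Let $k$ and $h=ke^u$ be any two metrics, and put $h_\tau=ke^{\tau u}$. We write matrix entries in a $k$-orthonormal basis of eigenvectors of $u$, with eigenvalues $\lambda_p$. Then $\operatorname{ad}u$ multiplies the $(p,q)$-entry by $\lambda_p-\lambda_q$, and $|g|^2_{h_\tau}=\langle e^{\tau\operatorname{ad}u}g,g\rangle_k$ for an endomorphism $g$. It follows that
$$\operatorname{tr}\bigl(u\Lambda B(h)\bigr)=\langle \operatorname{ad}u\;e^{\operatorname{ad}u}\theta,\theta\rangle_k\ \ge\ \langle\operatorname{ad}u\;\theta,\theta\rangle_k=\operatorname{tr}\bigl(u\Lambda B(k)\bigr),\tag{2.1}$$
with equality only if $[u,\theta]=0$.

We recall two formulas of Bott–Chern type [Do, S1]. Put
$$b_\tau=-\sqrt{-1}\operatorname{tr}(\bar\partial u\wedge\partial_{h_\tau}u),\qquad \Psi_m(x)=\int_0^me^{\tau x}d\tau .$$
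The form $b_\tau$ is semipositive, and $\Lambda b_\tau=|\bar\partial u|^2_{h_\tau}$. From $\frac d{d\tau}R(h_\tau)=\bar\partial\partial_{h_\tau}u$ we get
$$\tfrac d{d\tau}\operatorname{tr}(u\,\Theta(h_\tau))=b_\tau-\tfrac12dd^c|u|^2,\qquad \tfrac d{d\tau}\operatorname{tr}\Theta(h_\tau)^2=-2dd^c\operatorname{tr}(u\,\Theta(h_\tau)).$$
Integration in $\tau$ gives
$$\tfrac12\Delta|u|^2=\langle\Psi_1(\operatorname{ad}u)\bar\partial u,\bar\partial u\rangle_k-\operatorname{tr}\bigl(u\Lambda(\Theta(h)-\Theta(k))\bigr),\tag{2.2}$$
$$\operatorname{tr}\Theta(h)^2-\operatorname{tr}\Theta(k)^2=-2dd^c\Bigl(\operatorname{tr}(u\,\Theta(k))+\int_0^1(1-\tau)b_\tau\,d\tau\Bigr).\tag{2.3}$$

## 3. A reference metric

### 3.1. The metric of the base space

Let $\omega_0$ be a Kähler form in $c_1(L)$. We put
$$\psi=1+\sum_i\log x_i,\qquad \omega=\omega_0-dd^c\psi=\omega_0+\sum_i\Bigl(\frac{\sqrt{-1}\,\partial x_i\wedge\bar\partial x_i}{x_i^2}-\frac{dd^cx_i}{x_i}\Bigr).$$
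We scale the metrics of the $\mathcal O(D_i)$ so that the $x_i$ are large. Then $\omega$ is a Kähler form of Poincaré type on $U$, and $\omega_0\le(1+\frac1{4n})\omega$. The function $\psi\geq 1$ is proper and square integrable, and $d\psi$ and $dd^c\psi$ are bounded.

The smallest eigenvalue of $\omega_0$ relative to $\omega$ tends to $0$ at $D$. Hence there is a non-empty compact set $K\subset U$ such that
$$\Delta\psi=\Lambda\omega_0-n\le-\tfrac12\quad\text{on }U-K.$$
Let $\varphi$ be a bounded $C^2$-function on $U$, and let $A>0$. By considering the maximum points of $\varphi-\epsilon\psi$ and of $\varphi-3A\psi$, we obtain two maximum principles:
$$\Delta\varphi\ge c\varphi-A\ \Longrightarrow\ \varphi\le A/c,\tag{3.1}$$
$$\Delta\varphi\ge-A\ \Longrightarrow\ \varphi\le\max_K\varphi+3A\psi.\tag{3.2}$$

Take a non-increasing smooth function $\kappa$, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. Put $\kappa_N=\kappa(\psi/N)$. Then $|d\kappa_N|+|dd^c\kappa_N|\le C/N$. So, for integrable forms $\phi$ of the appropriate degrees,
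$$\int\kappa_N\,d\phi\to0,\qquad\int\kappa_N\,dd^c\phi\to0\qquad(N\to\infty).\tag{3.3}$$
In particular, $\omega$ may be replaced by $\omega_0$ when its powers are integrated against a bounded closed form.

### 3.2. The metric of the bundle

Cover $X$ by finitely many unit polydiscs $W_\beta$, with coordinates and compatible frames defined near their closures. We assume that the polydiscs of radius $1/4$ still cover $X$, and take a partition of unity $\rho_\beta$ supported in them. Let $k_\beta$ be the metric for which the frame on $W_\beta$ is orthogonal and $|v_p|=\prod_i|\sigma_i|^{-a_i(v_p)}$. Here $a_i(v_p)=0$ if $D_i$ does not meet $W_\beta$. We put
$$k=\sum_\beta\rho_\beta k_\beta .$$

Let $P\in U$ lie in one of the small polydiscs. We define a local biholomorphism from the unit ball $\mathbb B=\{|w|<1\}\subset\mathbb C^n$ to $U$, called the *chart at $P$*, by
$$\begin{aligned}z_j&=z_j(P)e^{y_jw_j},&y_j&=-\tfrac12\log|z_j(P)|&&(j\le l),\\ z_j&=z_j(P)+y_jw_j,&y_j&=\tfrac12&&(j>l).\end{aligned}$$
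On $\mathbb B$ we have $|z_j|\le e^{-y_j}$ for $j\le l$. We use there the holomorphic frame $\prod_{j\le l}z_j^{a_j(v_p)}v_p$, with any choice of branches.

A tensor is called *uniform* if each derivative of its components is bounded in these charts and frames, independently of $P$. A metric is called uniform if its inverse is uniform too. Since every point is the centre of a chart, it is enough to check the bounds on a smaller ball. Hölder spaces $C_b^{m,\alpha}$ are defined in the same way.

**Lemma 3.1.** *The metrics $\omega$ and $k$ are uniform, and so are filtered endomorphisms. For each $t>0$, the field $\sqrt{\chi_t}\,\theta$ is uniform. In the chart at $P$, we have*
$$c\le\chi_t/\chi_t(P)\le C,\qquad t\chi_t(P)y_j^2\le C,\qquad |d\chi_t|+|dd^c\chi_t|\le C\chi_t(1-\chi_t).$$
*Every metric $ke^u$ with $|u|\le C\psi$ is adapted.*

**Proof.** For $j\le l$ we have $\partial/\partial w_j=y_jz_j\,\partial/\partial z_j$, and $y_j^m|z_j|^\epsilon$ is bounded for each $m$ and each $\epsilon>0$. Hence smooth functions on $X$, the functions $(x_j/y_j)^{\pm1}$, and monomials $\prod z_j^{c_j}$ with $c_j\ge0$ are uniform. This gives the assertions on $\omega$ and $\chi_t$.

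Let $(g_{pq})$ be the matrix of a filtered endomorphism, or of a change of compatible frames. In the modified frames, the entry becomes $g_{pq}\prod z_j^{a_j(v_q)-a_j(v_p)}$. The exponents are larger than $-1$, and $z_j$ divides $g_{pq}$ whenever the $j$-th exponent is negative. So the entry is uniform. Consequently each $k_\beta$ is uniform on the support of $\rho_\beta$, and $k$ is uniform.

The coefficient of $dw_j$ in $\theta$ is $y_j$ times a fixed filtered endomorphism. This gives the assertion on $\sqrt{\chi_t}\,\theta$. Finally, $k$ is locally comparable to the $k_\beta$, which are adapted, and powers of the $x_i$ do not affect the growth conditions. ∎

We call $h=ke^u$ *moderate* if $|u|/\psi$ and $|\Theta(h)|_{h,\omega}$ are bounded. Uniform metrics are moderate.

### 3.3. The second characteristic number

**Proposition 3.2.** *If $n\ge2$ and $h$ is moderate, then*
$$\int_U\operatorname{tr}\Theta(h)^2\wedge\omega^{n-2}=8\pi^2\operatorname{par-ch}_{2,L}.$$

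**Proof.** Multiply (2.2) by $\kappa_N$ and integrate. Since $\psi\in L^2$, we find that $\int_0^1\Lambda b_\tau\,d\tau$ is integrable. As $b_\tau\geq0$, the form in parentheses in (2.3) is integrable. By (3.3), we may therefore assume $h=k$.

Let $\nabla=\sum\rho_\beta\nabla_{k_\beta}$ be the average of the Chern connections. It differs from $\nabla_k$ by a uniform form. By the Chern–Simons formula and (3.3), we may replace $\nabla_k$ by $\nabla$, and $\omega$ by $\omega_0$. The curvature of $\nabla$ has no $(0,2)$-part, so only its $(1,1)$-part contributes.

Let $\nabla^0$ be the average of the trivial connections of the frames. Let $\Gamma_i$ be the average of the endomorphisms $v_p\mapsto a_i(v_p)v_p$. These are smooth on $X$. On each $D_j$, they preserve ${}^jF$, and $\Gamma_j$ acts on ${}^j\mathrm{Gr}_a$ as the scalar $a$. In particular, $\bar\partial\Gamma_j$ strictly lowers ${}^jF$ there. Put
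$$\eta_i=\frac{\partial\log|\sigma_i|^2}{2\pi\sqrt{-1}},\qquad \Omega=\frac{\sqrt{-1}}{2\pi}R(\nabla^0)^{1,1}.$$
Then $-\bar\partial\eta_i$ is a smooth form representing $[D_i]$, and $\frac{\sqrt{-1}}{2\pi}R(\nabla)^{1,1}=\Omega+\sum_i\bar\partial(\Gamma_i\eta_i)$. The trace of the square of this form is
$$\operatorname{tr}\Omega^2+2\sum_i\bar\partial\bigl(\eta_i\wedge\operatorname{tr}(\Gamma_i\Omega)\bigr)+\sum_{i,j}\bar\partial\phi_{ij},\qquad \phi_{ij}=\operatorname{tr}\bigl(\Gamma_i\eta_i\wedge\bar\partial(\Gamma_j\eta_j)\bigr).$$

We integrate against $\omega_0^{n-2}$, which we omit from the notation. For a form $\phi$ with logarithmic poles and smooth coefficients, Stokes' theorem gives $\int_U d\phi=-\sum_i\int_{D_i}\operatorname{Res}_i\phi$, where $\operatorname{Res}_i(\eta_i\wedge\gamma)=\gamma|_{D_i}$. The contributions are as follows.

- The first term gives $2\operatorname{ch}_2(\mathcal E)$.
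- The second gives $-2\sum_{i,a}a\int_{D_i}c_1({}^i\mathrm{Gr}_a)$.
- We have $\phi_{ii}=\operatorname{tr}(\Gamma_i^2)\,\eta_i\wedge\bar\partial\eta_i$, which gives $\sum_aa^2\operatorname{rank}({}^i\mathrm{Gr}_a)[D_i]^2$.
- Let $i\ne j$. We have $\operatorname{tr}(\Gamma_i\bar\partial\Gamma_j)=0$ on $D_j$ and $\operatorname{tr}(\Gamma_j\bar\partial\Gamma_i)=0$ on $D_i$. Hence $\operatorname{Res}_j\phi_{ij}=0$ and $\operatorname{Res}_i\phi_{ij}=\bar\partial(\operatorname{tr}(\Gamma_i\Gamma_j)\eta_j)$. A second use of Stokes' theorem gives $\int_{D_i\cap D_j}\operatorname{tr}(\Gamma_i\Gamma_j)$. On a component $Z$, this trace is $\sum_{a,b} ab\operatorname{rank}{}^Z\mathrm{Gr}_{(a,b)}$.

The sum is $2\operatorname{par-ch}_{2,L}$. ∎

### 3.4. Subsheaves and their degrees

Let $h$ be moderate. For a saturated coherent subsheaf $V\subset E$, with orthogonal projection $\pi_V$, put
$$\deg(V,h)=\frac1{2\pi n}\int_U\Bigl(\operatorname{tr}(\pi_V\Lambda\Theta(h))-|\bar\partial\pi_V|^2_h\Bigr)\in[-\infty,\infty[.$$

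**Proposition 3.3.**

1. *If $\deg(V,k)>-\infty$, then $V$ extends to a saturated subsheaf $\mathcal V\subset\mathcal E$.*
2. *If $V$ extends to such a $\mathcal V$, then $\deg(V,h)=\operatorname{par-deg}_L\mathcal V$.*

**Proof.** Let $m=\operatorname{rank}V$. Let $e$ denote a local generator of the line bundle $\det V$, viewed as a section of $\bigwedge^mE$. Its zeros have codimension at least two. The current $T=dd^c\log|e|_h^2$ is defined on all of $U$, and has no mass on these zeros. By the Gauss–Codazzi formula,
$$T\ge-C\omega,\qquad\int_UT\wedge\omega^{n-1}=-2\pi\deg(V,h).$$

(1) Take $h=k$. The current $T+C\omega$ has finite mass. By (C), it equals $dd^c\varphi$ on $W-D$, for a small polydisc $W$ and a plurisubharmonic function $\varphi$ on $W$. Write $\omega_0=dd^c\varphi_0$ on $W$. Then $|e|_k^2\exp(C(\varphi_0-\psi)-\varphi)$ defines a flat metric on $\det V$ over $W-D$.

A flat hermitian line bundle on $W-D$ has a holomorphic generator of norm $\prod|z_j|^{b_j}$, with $b_j\in\mathbb R$. Since $\varphi$ is locally bounded above, the $k$-norm of this generator $e$ grows at most polynomially in the $|z_j|^{-1}$. So $e$ is a meromorphic section of $\bigwedge^m\mathcal E$ on $W$. The kernel of $e\wedge\cdot$ is a saturated extension of $V$. Such extensions are unique, so they glue.

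(2) Now let $e$ be a local generator of $\det\mathcal V$ on $X$. Take a smooth metric $g$ of $\det\mathcal V$, and put
$$\varphi=\log\bigl(|e|_h^2/|e|_g^2\bigr)-\sum_i\operatorname{wt}(\mathcal V,i)\,x_i .$$
Then $T=dd^c\varphi-2\pi\gamma$, where $\gamma$ is a smooth form on $X$ representing $c_1(\mathcal V)-\sum\operatorname{wt}(\mathcal V,i)[D_i]$. By (3.3) and monotone convergence for $T+C\omega$, it is enough to prove $\varphi\in L^1(\omega^n)$. For this we may assume $h=k$.

Work in a polydisc, and put $\xi_j=-\log|z_j|^2$ for $1\le j\le n$. Expanding $e$ in the exterior products of a compatible frame gives
$$\varphi=\max_I\Bigl(\log|g_I|^2-\sum_{j\le l}c_{I,j}\xi_j\Bigr)+O(1),$$
where the $g_I$ are holomorphic and are not divisible by $z_1,\dots,z_l$. Near a general point of $D_j$, some compatible frame of $\mathcal E$ contains a frame of $\mathcal V$, so $\varphi$ is bounded there. Hence $\min_Ic_{I,j}=0$ for each $j\le l$. In particular, $\varphi$ is bounded above.

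By symmetry, it remains to treat the region $\xi_1=\max_{j\le l}\xi_j$. Choose $I$ with $c_{I,1}=0$. The mean of $\log|g_I|^2$ over the torus with given $(\xi_1,\dots,\xi_n)$ is at least the mean of $\log|g_I(0,z_2,\dots,z_n)|^2$. The latter is a finite convex function of $(\xi_2,\dots,\xi_n)$, so it has an affine minorant. Thus the mean of $-\varphi$ is at most $C(1+\xi_2+\dots+\xi_n)$.

This bound is integrable on the region. Indeed, the volume form contains the factor $\prod_{j\le l}\xi_j^{-2}d\xi_j$, and for $2\le j\le l$ we have
$$\int_{\xi_1\ge\xi_j\ge1}\xi_j\,\frac{d\xi_1\,d\xi_j}{\xi_1^2\xi_j^2}<\infty .$$
For $j>l$, the function $\xi_j$ is integrable for the Euclidean measure. ∎

## 4. A priori estimate of the Higgs field

Let $\lambda_1,\dots,\lambda_r$ be the joint eigenvalues of $\theta$, regarded as $1$-forms. We put
$$S_\theta=\sqrt{-1}\sum_p\lambda_p\wedge\bar\lambda_p,\qquad Q(h)=\sqrt{-1}\operatorname{tr}(\theta\wedge\theta_h^\dagger)-S_\theta .$$
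The form $S_\theta$ is continuous and independent of $h$. By triangularizing $\theta$ in an orthonormal basis, we see that $Q(h)\ge0$.

**Proposition 4.1.** *Let $0\le t\le1$, and let $h$ be any smooth solution of $(*_t)$ on $U$. Then*
$$\chi_t|B(h)|_{h,\omega}\le C,\qquad \chi_tQ(h)\le C\omega,$$
*where $C$ is independent of $t$ and $h$.*

**Proof.** We prove the estimates at the centre of the chart at $P$. Norms and adjoints refer to $h$ unless otherwise indicated. Write $\theta=\sum f_j\,dw_j$, fix $j$, and put
$$f=\sqrt{\chi_t(P)}\,f_j,\qquad d=\sqrt{\chi_t(P)}\,y_j .$$
By Lemma 3.1, we have $|f|_k\le Cd$ and $td^2\le C$.

For $j\le l$, the characteristic polynomial of $\operatorname{Res}_j\theta$ is constant, because $D_j$ is compact. Let $\alpha_1,\dots,\alpha_r$ be its roots. At each point, the eigenvalues of $f$ can be ordered so that they differ from the $d\alpha_p$ by $O(d|z_j|^{1/r})$. Since $d\le y_j$ and $|z_j|\le e^{-y_j}$, this difference is $O(1/(1+d))$. For $j>l$, the same holds with $\alpha_p=0$.

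Let $g$ be a holomorphic endomorphism commuting with $\theta$. The Bochner formula and $(*_t)$ give
$$\Delta|g|^2=|\partial_hg|^2-\langle[\Lambda\Theta(h),g],g\rangle=|\partial_hg|^2+\chi_t|[\theta^\dagger,g]|^2+t\langle\operatorname{ad}u\;e^{\operatorname{ad}u}g,g\rangle_k .$$
Since $xe^x\ge-1$, we obtain
$$\Delta|g|^2\ge c\,|[f^\dagger,g]|^2-t|g|_k^2 .\tag{4.1}$$

*Step 1: $f$ is at bounded distance from a normal endomorphism.* At a given point, take an orthonormal basis in which $f$ is upper triangular. Let $\nu$ be the norm of the strictly upper triangular part. Then
$$\nu^2\le\sum_{p<q}(q-p)|f_{pq}|^2=-\operatorname{tr}\bigl(\operatorname{diag}(1,\dots,r)[f,f^\dagger]\bigr)\le C|[f,f^\dagger]| .$$
The smooth function $\varphi=|f|^2-d^2\sum|\alpha_p|^2$ equals $\nu^2+O(1)$. So (4.1), with $g=f$, gives $\Delta\varphi\ge c\varphi^2-C$.

For a large constant $A$, the function $b=A(1-|w|^2)^{-2}$ satisfies $\Delta b\le cb^2-C$. Hence $\varphi-b$ has no positive maximum, and $\nu\le C$ on $\frac12\mathbb B$.

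The $j$-th diagonal coefficient of $\chi_t(P)Q(h)$ is $\nu^2$. This proves the second estimate. It also shows that, at each point of $\frac12\mathbb B$, we have $f=f_0+O(1)$ with $f_0$ normal and with eigenvalues $d\alpha_p$.

*Step 2: $[f,f^\dagger]$ is bounded.* This is clear if $d$ is bounded, so we assume that $d$ is larger than a suitable constant. Fix $\delta>0$ less than a third of the distance between any two distinct $\alpha_p$. For each distinct root $\alpha$, put
$$\pi_\alpha=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-d\alpha|=\delta d}(\zeta-f)^{-1}d\zeta .$$
This is a holomorphic projector commuting with $\theta$. On the contour, the resolvent is $O(1/d)$ for $h$, by comparison with $f_0$. It is also $O(1/d)$ for $k$, by Cramer's rule. We deduce the following on $\frac12\mathbb B$.

- The projector $\pi_\alpha$ is bounded for $h$ and for $k$.
- It differs from the corresponding projector of $f_0$ by $O(1/d)$. Hence $M=f-\sum d\alpha\,\pi_\alpha$ is bounded.
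- For any $g$, we have $|[\pi_\alpha,g]|\le Cd^{-1}|[f,g]|$.

Put $\phi=|\pi_\alpha|^2-\operatorname{rank}\pi_\alpha=\frac12|\pi_\alpha-\pi_\alpha^\dagger|^2$. In an orthonormal basis, write $\pi_\alpha=\begin{pmatrix}1&Y\\0&0\end{pmatrix}$. Then $\phi=|Y|^2\le|[\pi_\alpha,\pi_\alpha^\dagger]|^2$. The third property, with $g=\pi_\alpha^\dagger$, gives $|[f^\dagger,\pi_\alpha]|^2\ge cd^2\phi$. So (4.1) and $td^2\le C$ imply
$$\Delta\phi\ge cd^2\phi-Cd^{-2}.$$
We compare $\phi$ on $\frac12\mathbb B$ with $A\bigl(d^{-4}+e^{\epsilon d(|w|^2-1/4)}\bigr)$. For small $\epsilon$ and large $A$, this is a supersolution that dominates $\phi$ on the boundary. Hence $\phi(0)\le Cd^{-4}$, that is, $\pi_\alpha^\dagger=\pi_\alpha+O(d^{-2})$ at the centre.

At the centre we therefore have $f^\dagger=\sum d\bar\alpha\,\pi_\alpha+M^\dagger+O(1/d)$. Both $f$ and $M$ commute with the $\pi_\alpha$, and $|f|\le Cd$. Thus
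$$[f,f^\dagger]=[f,M^\dagger]+O(1),\qquad [f,M^\dagger]^\dagger=[M,f^\dagger]=[M,M^\dagger]+O(1/d).$$
So $[f,f^\dagger]$ is bounded.

Finally, $[f_i,f_j]=0$ implies $|[f_i,f_j^\dagger]|^2=\operatorname{tr}([f_i,f_i^\dagger][f_j,f_j^\dagger])$. Hence all the coefficients of $\chi_tB(h)$ are bounded. ∎

## 5. Filtered Higgs bundles with an adapted pluri-harmonic metric

Let $h$ be an adapted pluri-harmonic metric. It solves $(*_0)$, so $\Theta(h)=-B(h)$ is bounded by Proposition 4.1. Its determinant is flat. Hence (E) shows that $h$ is moderate.

### 5.1. Characteristic numbers and polystability

**Proposition 5.1.** *$(\boldsymbol E_*,\theta)$ is $\mu_L$-polystable with trivial characteristic numbers.*

**Proof.** We have $\operatorname{tr}\Theta(h)=0$ and $\operatorname{tr}\Theta(h)^2=\operatorname{tr}B(h)^2=0$. By Propositions 3.2 and 3.3, both characteristic numbers of $\boldsymbol E_*$ vanish.

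Let $\mathcal V\subset\mathcal E$ be saturated and $\theta$-invariant. Then $\operatorname{tr}(\pi_V\Lambda B(h))=|[\theta,\pi_V]|^2$, so
$$\operatorname{par-deg}_L\mathcal V=-\frac1{2\pi n}\int\bigl(|\bar\partial\pi_V|^2+|[\theta,\pi_V]|^2\bigr)\le0 .$$
Suppose that equality holds. Then $\pi_V$ commutes with $\theta$ and is holomorphic outside a set of codimension two, hence on $U$. It is bounded for the adapted metric $h$, so it is filtered. By Lemma 2.1, it splits $(\boldsymbol E_*,\theta)$ into two regular filtered Higgs bundles, each with an adapted pluri-harmonic metric.

Polystability follows by induction on the rank. Every stable summand has degree $0$, and so carries an adapted pluri-harmonic metric. The first paragraph then applies to it. ∎

### 5.2. Uniqueness

**Proposition 5.2.** *The last assertion of Theorem 1.1 holds.*

**Proof.** Write $h_2=h_1e^u$. Both metrics are moderate, so $|u|\le C\psi$. Formula (2.2) for this pair reads
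$$\tfrac12\Delta|u|^2=\langle\Psi_1(\operatorname{ad}u)\bar\partial u,\bar\partial u\rangle_{h_1}+\operatorname{tr}\bigl(u\Lambda(B(h_2)-B(h_1))\bigr).$$
Both terms on the right are non-negative, by (2.1). Since $|u|^2$ is integrable, (3.3) shows that they vanish. Hence $\bar\partial u=0$ and $[u,\theta]=0$. A holomorphic self-adjoint endomorphism has constant eigenvalues. The eigenbundles of $u$ give the required decomposition. ∎

## 6. Existence of the metric

### 6.1. Solution of the damped equation

**Proposition 6.1.** *For $0<t\le1$, the equation $(*_t)$ has a uniform solution $h_t=ke^{u_t}$.*

**Proof.** In this proof, all constants may depend on $t$. Put
$$\mathcal K(h)=\Lambda(\Theta(h)+\chi_tB(h)),\qquad k_s=k\exp\bigl((1-s)\mathcal K(k)/t\bigr)\quad(0\le s\le1).$$
The $k_s$ are uniform, by Lemma 3.1. Let $J$ be the set of $s$ for which
$$\mathcal K(h)+t\log(k_s^{-1}h)=0\tag{6.1}$$
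has a uniform solution. For $s=0$, the metric $k$ is a solution. For $s=1$, the equation is $(*_t)$. We show that $J$ is closed and open.

*Closedness.* Let $h=k_se^u$ be a uniform solution. By (2.1) and (2.2),
$$\tfrac12\Delta|u|^2\ge-\operatorname{tr}\bigl(u(\mathcal K(h)-\mathcal K(k_s))\bigr)\ge t|u|^2-C_t|u| .$$
So (3.1) bounds $u$ independently of $s$. Then (6.1) bounds $\Lambda\Theta(h)$. Applying (A) and the Schauder estimates in the charts, we bound all derivatives of $h$. Hence $J$ is closed, by the Arzelà–Ascoli theorem.

*Openness.* Let $h=k_se^u$ be a uniform solution. For $h$-self-adjoint $\eta\in C_b^{2,\alpha}$, evaluate the left side of (6.1) at $he^\eta$, and conjugate it by $e^{\eta/2}$. The result is an $h$-self-adjoint element of $C^{0,\alpha}_b$. The derivative of this map at $\eta=0$ is
$$\mathcal L\eta=\sqrt{-1}\,\Lambda\bigl(\bar\partial\partial_h\eta+\chi_t[\theta,[\theta_h^\dagger,\eta]]\bigr)+t\,\Psi_1(-\operatorname{ad}u)^{-1}\eta .$$
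Since $u$ is bounded, we have
$$\langle\mathcal L\eta,\eta\rangle_h\ge-\tfrac12\Delta|\eta|^2+|\bar\partial\eta|^2+\chi_t|[\theta,\eta]|^2+c|\eta|^2 .$$
The maximum principle gives $\sup|\eta|\le C_t\sup|\mathcal L\eta|$. This holds on $U$ for bounded $\eta$, by (3.1). It also holds on relatively compact smooth domains for $\eta$ vanishing on the boundary.

The Dirichlet problems on such domains have index zero, and so are uniquely solvable. Exhausting $U$ and using the Schauder estimates in the charts, we find that $\mathcal L:C_b^{2,\alpha}\to C_b^{0,\alpha}$ is an isomorphism. The implicit function theorem gives solutions for nearby $s$. They are uniform by elliptic regularity. ∎

### 6.2. A bound independent of $t$

**Proposition 6.2.** *Assume that $(\boldsymbol E_*,\theta)$ is $\mu_L$-stable of degree $0$. Then $|u_t|\le C\psi$ for all sufficiently small $t>0$.*

**Proof.** Put $g_t=(1+|u_t|^2)^{1/2}$ and $\ell_t=\max_Kg_t$. By $(*_t)$, formula (2.2) becomes
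$$\tfrac12\Delta|u_t|^2=\langle\Psi_1(\operatorname{ad}u_t)\bar\partial u_t,\bar\partial u_t\rangle_k+t|u_t|^2+\chi_t\operatorname{tr}(u_t\Lambda B(h_t))+\operatorname{tr}(u_t\Lambda\Theta(k)).\tag{6.2}$$
The left side is $g_t\Delta g_t+|\bar\partial g_t|^2$. The first term on the right is at least $\sum_p|(\bar\partial u_t)_{pp}|^2\ge|\bar\partial g_t|^2$. The last two terms are at least $-Cg_t$, by Proposition 4.1. Hence $\Delta g_t\ge-C$. By (3.2) and the local mean value inequality [GT, Theorem 9.20],
$$g_t\le\ell_t+C\psi,\qquad \ell_t\le C\Bigl(1+\int g_t\Bigr).\tag{6.3}$$
It remains to bound $\ell_t$. Suppose that $\ell_t\to\infty$ along a sequence $t\to0$. Put $\tilde u_t=u_t/\ell_t$, so that $|\tilde u_t|\le1+C\psi/\ell_t$. From now on, norms refer to $k$ unless otherwise indicated.

*The limit.* We integrate (6.2), using (3.3), and divide by $\ell_t$. This gives
$$\int\langle\Psi_{\ell_t}(\operatorname{ad}\tilde u_t)\bar\partial\tilde u_t,\bar\partial\tilde u_t\rangle+\int H_t\le-\int\operatorname{tr}(\tilde u_t\Lambda\Theta(k)),\tag{6.4}$$
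where $H_t=\chi_t\operatorname{tr}(\tilde u_t\Lambda B(h_t))$. Proposition 4.1 gives $|H_t|\le C\psi$. Formula (2.1) and the inequality $xe^{\ell x}\ge-1/\ell$ give $H_t\ge-|\theta|_k^2/\ell_t$. Hence $\liminf\int H_t\ge0$, by Fatou's lemma.

Since $\Psi_m$ increases with $m$, (6.4) bounds $\tilde u_t$ in $W^{1,2}_{\rm loc}$. A subsequence converges to some $\tilde u$, weakly in $W^{1,2}_{\rm loc}$ and almost everywhere. It also converges in $L^1(U)$, by domination. We have $|\tilde u|\le1$, and $\tilde u\ne0$ by (6.3). The trace of $(*_t)$ and Proposition 3.3 give
$$t\int\operatorname{tr}u_t=-2\pi n\operatorname{par-deg}_L\mathcal E=0 .$$
Hence $\int\operatorname{tr}\tilde u=0$.

For fixed $m$, the sections $\Psi_m(\operatorname{ad}\tilde u_t)^{1/2}\bar\partial\tilde u_t$ converge to $\Psi_m(\operatorname{ad}\tilde u)^{1/2}\bar\partial\tilde u$ weakly in $L^2_{\rm loc}$. We pass to the limit in (6.4) by lower semicontinuity, and then let $m\to\infty$. Note that $\Psi_m(x)$ increases to $\infty$ for $x\ge0$, and to $1/|x|$ for $x<0$. In an eigenbasis of $\tilde u$, with eigenvalues $\mu_p$, we obtain
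$$(\bar\partial\tilde u)_{pq}=0\quad(\mu_p\ge\mu_q),\qquad\int\sum_{\mu_p<\mu_q}\frac{|(\bar\partial\tilde u)_{pq}|^2}{\mu_q-\mu_p}\le-\int\operatorname{tr}(\tilde u\Lambda\Theta(k)).\tag{6.5}$$

By the bound on $Q(h_t)$, the function $|\theta|^2_{h_t}=\langle e^{\ell_t\operatorname{ad}\tilde u_t}\theta,\theta\rangle$ is locally bounded, independently of $t$. Since $e^{mx}\le1+e^{\ell x}$ for $0\le m\le\ell$, the function $\langle e^{m\operatorname{ad}\tilde u}\theta,\theta\rangle$ is locally bounded, independently of $m$. Thus
$$\theta_{pq}=0\quad(\mu_p>\mu_q).\tag{6.6}$$

*The contradiction.* By (6.5), the real functions $\operatorname{tr}\tilde u^j$ are holomorphic. So the eigenvalues of $\tilde u$ are constant. Let $\nu_1<\dots<\nu_s$ be the distinct ones. We have $s\ge2$, because $\tilde u\neq0$ and $\int\operatorname{tr}\tilde u=0$.

For $j<s$, let $\pi_j$ be the projection onto the eigenspaces with eigenvalues $\nu_1,\dots,\nu_j$. It is a polynomial in $\tilde u$, and so lies in $W^{1,2}_{\rm loc}$. By (6.5),
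$$(\bar\partial\pi_j)_{pq}=\frac{(\bar\partial\tilde u)_{pq}}{\mu_p-\mu_q}\quad\text{if }\mu_p\le\nu_j<\mu_q,$$
and the other entries vanish. Hence $(1-\pi_j)\bar\partial\pi_j=0$. By (B), $\pi_j$ defines a saturated subsheaf $V_j$ with $0<\operatorname{rank}V_j<r$. It is $\theta$-invariant by (6.6).

We have $\tilde u=\nu_s-\sum_j(\nu_{j+1}-\nu_j)\pi_j$ and $\deg(E,k)=0$. So the inequality in (6.5) says that
$$\sum_{j<s}(\nu_{j+1}-\nu_j)\deg(V_j,k)\ge0 .$$
Thus $\deg(V_j,k)\ge0$ for some $j$. By Proposition 3.3, this $V_j$ extends to a saturated subsheaf of $\mathcal E$ of non-negative parabolic degree. The extension is $\theta$-invariant, because the quotient is torsion-free. This contradicts stability. ∎

### 6.3. The curvature integral

**Proposition 6.3.** *Let $n\ge2$, and put $G_t=\Theta(h_t)+\chi_tB(h_t)$. Then, with norms taken for $h_t$,*
$$\int\bigl(|G_t|^2+2\chi_t|\partial_{h_t}\theta|^2\bigr)\le-8\pi^2n(n-1)\operatorname{par-ch}_{2,L}+t^2\int|u_t|^2+C\int(1-\chi_t).$$

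**Proof.** We first show that
$$\int dd^c\varphi\wedge S_\theta\wedge\omega^{n-2}=0\qquad(\varphi\in C_c^\infty(U)).\tag{6.7}$$
The coefficients of $\theta$ can be triangularized simultaneously over a finite extension of $\mathbb C(X)$. Take a smooth projective model $\varpi:Y\to X$ of this extension such that $\varpi^{-1}(D)$ has normal crossings. The $\lambda_p$ become rational sections of $\varpi^*\Omega_X^1(\log D)$. They are locally bounded, being eigenvalues of holomorphic matrices, and so they are holomorphic. They define logarithmic forms on $Y$, which are closed by (D). Thus $\varpi^*S_\theta$ is smooth and closed over $U$, and (6.7) follows by pulling back to $Y$.

We omit the index $t$ on $h$, $G$ and $\chi$. From $\bar\partial\theta=0$ and $\partial_h\bar\partial\theta^\dagger=[R(h),\theta^\dagger]$, we get
$$dd^c\bigl(\sqrt{-1}\operatorname{tr}(\theta\wedge\theta^\dagger)\bigr)=\operatorname{tr}\bigl(\partial_h\theta\wedge(\partial_h\theta)^\dagger\bigr)-\operatorname{tr}(\Theta\wedge B).$$
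We also have $\operatorname{tr}G^2=\operatorname{tr}\Theta^2+2\chi\operatorname{tr}(\Theta\wedge B)$, and the pointwise identities
$$n(n-1)\operatorname{tr}G^2\wedge\omega^{n-2}=(|\Lambda G|^2-|G|^2)\,\omega^n,$$
$$n(n-1)\operatorname{tr}\bigl(\partial_h\theta\wedge(\partial_h\theta)^\dagger\bigr)\wedge\omega^{n-2}=|\partial_h\theta|^2\omega^n .$$
Since $\Lambda G=-tu_t$, these combine to give
$$\bigl(|G|^2+2\chi|\partial_h\theta|^2\bigr)\omega^n=t^2|u_t|^2\omega^n-n(n-1)\Bigl(\operatorname{tr}\Theta^2-2\chi\,dd^c\bigl(Q(h)+S_\theta\bigr)\Bigr)\wedge\omega^{n-2}.$$

Multiply by $\kappa_N$ and integrate. By (6.7), the last term contributes
$$2n(n-1)\int dd^c(\kappa_N\chi)\wedge Q(h)\wedge\omega^{n-2}.$$
Lemma 3.1 gives $|dd^c(\kappa_N\chi)|\le C\chi\,(1-\chi+1/N)$, and Proposition 4.1 gives $0\le\chi Q(h)\le C\omega$. So this contribution is at most $C\int(1-\chi+1/N)$. Let $N\to\infty$, and apply Proposition 3.2 to the uniform metric $h_t$. ∎

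### 6.4. End of the proof

**Theorem 6.4.** *Let $(\boldsymbol E_*,\theta)$ be $\mu_L$-stable of degree $0$. Then there is an adapted metric $h$ such that $\Lambda(\Theta(h)+B(h))=0$ and*
$$\int\bigl(|\Theta(h)+B(h)|^2+2|\partial_h\theta|^2\bigr)\le-8\pi^2n(n-1)\operatorname{par-ch}_{2,L}.$$
*In particular, $h$ is pluri-harmonic if $\operatorname{par-ch}_{2,L}=0$.*

**Proof.** By Proposition 6.2 and $(*_t)$, the quantities $h_t$, $h_t^{-1}$ and $\Lambda\Theta(h_t)$ are locally bounded as $t\to0$. By (A) and the Schauder estimates, a subsequence converges smoothly on compact sets to a solution $h=ke^u$ of $(*_0)$. We have $|u|\le C\psi$, so $h$ is adapted by Lemma 3.1.

If $n=1$, the equation $(*_0)$ already says that $h$ is pluri-harmonic. Let $n\ge2$. We have $t^2\int|u_t|^2\le Ct^2\int\psi^2\to0$. We also have $\int(1-\chi_t)\to0$, because the volume is finite. The inequality follows from Proposition 6.3 and Fatou's lemma. ∎

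**Proof of Theorem 1.1.** Assume that $(\boldsymbol E_*,\theta)$ is $\mu_L$-polystable with trivial characteristic numbers. Its stable summands are regular filtered Higgs bundles, by Lemma 2.1. Theorem 6.4 gives each of them an adapted pluri-harmonic metric, and we take the orthogonal sum. The converse is Proposition 5.1, and uniqueness is Proposition 5.2. ∎
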